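\documentclass[12pt]{amsart}

\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Stratifying the Monster Tower without Charts]{Stratifying the Monster Tower \\ without Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Colley, Kennedy, and Shanbrom stratified the monster tower by code words.
We give a short proof of their main theorem, replacing their coordinate charts
by a single lemma about hyperplanes.
\end{abstract}

\maketitle

Over a smooth space $M$ of dimension $m$ there is a sequence of
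$\PP^{m-1}$-bundles $M(k)\to M(k-1)$, whose points record the tangent direction
of a curve in $M$ and its analogues of higher order.
It is called the monster tower or the Semple tower.
Castro, Colley, Kennedy, and Shanbrom \cite{CCKS} cut each $M(k)$ into finitely many
strata, labeled by code words. Their main theorem concerns the closures of these strata,
the \emph{intersection loci}. It says that each locus is a nonempty transverse
intersection, gives its codimension, and decides when one locus contains another.

The proof in \cite{CCKS}, the only one we know in this generality, uses $m^k$ charts,
each with $(k+1)m$ partly redundant coordinate names.
One determines which loci meet which charts, derives their equations,
and checks that no coordinate has been used twice.
Here we replace all of this by one observation, proved in a paragraph:
the critical hyperplanes at any point of the tower are independent.
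Given this, nonemptiness and the containment criterion come from choosing one line
at each level, and transversality comes from the rank--nullity theorem.
We take only definitions from the earlier literature.

Sections \ref{tower}, \ref{baby}, and \ref{words} define the tower, its baby monsters,
and the code words; earlier work is discussed at the end of Section \ref{tower}.
The main Theorem \ref{main} is stated in Section \ref{loci}.
Section \ref{critical} contains the lemma on hyperplanes, and
Section \ref{mainproof} deduces the theorem from it.
Section \ref{strata} records what the argument says about the strata themselves.

%%%%%%%%%%%%
\section{The monster tower} \label{tower}

Throughout, $M$ is a smooth manifold, a complex manifold, or a nonsingular variety
over a field, and its dimension is $m\geq 2$.
(For $m=1$ the only intersection locus is the whole space, and there is nothing to prove.)
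For varieties, ``submanifold'' means nonsingular subvariety, and points have their
coordinates in an algebraic closure of the field.
We write $\PP E$ for the space of lines in $E$.

Consider a space $X$ of the same kind, together with a subbundle $\cB$ of $TX$.
Put $\widetilde X=\PP\cB$, with projection $\pi:\widetilde X\to X$.
A point $P$ over $p$ is then a line $\ell\subset\cB(p)$, and we set
$$
\widetilde\cB(P)=\{v\in T_P\widetilde X : d\pi(v)\in\ell\}.
$$
The pair $(\widetilde X,\widetilde\cB)$ is the \emph{prolongation} of $(X,\cB)$.
The space $\widetilde\cB(P)$ contains $\ker d\pi$, the tangent space to the fiber,
as a hyperplane. In particular $\widetilde\cB$ and $\cB$ have equal rank.

Prolonging $(M,TM)$ a total of $k$ times yields the \emph{monster space} $M(k)$ and its
\emph{focal bundle} $\Delta_k$, of rank $m$.
We use the letter $\pi$ for each projection $M(k)\to M(k-1)$, and we call
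$\cV_k=\ker d\pi\subset\Delta_k$ the \emph{vertical bundle}.
For $j\geq2$, the \emph{divisor at infinity} is
$$
I_j=\PP\cV_{j-1}\subset\PP\Delta_{j-1}=M(j).
$$

In algebraic geometry the tower is associated with Semple \cite{Semple}.
Lejeune-Jalabert \cite{LJ} studied a proximity relation among its points;
the prolonged divisors at infinity appear in her paper, as does essentially the
system of charts used in \cite{CCKS}.

In differential geometry the tower arose in the work of Montgomery and
Zhitomirskii \cite{MZ} on Goursat distributions.
The critical hyperplanes on which our proof rests are due to
Castro and Montgomery \cite{CM}, who obtained them by prolonging individual fibers.
Two further ideas of ours have their source in that paper:
counting codimension level by level, which is done there for a coarser code,
and producing points by choosing lines that avoid the critical hyperplanes.
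Section 6 of \cite{CM} is devoted to the intersections of these hyperplanes,
and for $m=3$ their configurations were determined in coordinates by
Castro, Howard, and Shanbrom \cite{CHS}.
We claim no priority for the statement of our Lemma \ref{independent},
which can also be read off from the equations in \cite{CCKS}.
What we offer is a direct proof of it, and the observation that the whole theorem follows.

%%%%%%%%%%%%
\section{Baby monsters} \label{baby}

Let $(X,\cB)$ be as above, let $Y\subset X$ be a submanifold, and let $\cC$ be a
subbundle of both $TY$ and $\cB|_Y$.
Then $\widetilde Y=\PP\cC$ is a submanifold of $\widetilde X$, and along it we have
\begin{equation} \label{restrict}
\widetilde\cC=T\widetilde Y\cap\widetilde\cB.
\end{equation}
Indeed, at a point representing the line $\ell$, each side consists of the vectors
that are tangent to $\widetilde Y$ and project into $\ell$.
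We can therefore keep prolonging, and we obtain one tower inside another.

Apply this with $X=Y=M(j-1)$, $\cB=\Delta_{j-1}$, and $\cC=\cV_{j-1}$.
By (\ref{restrict}), the first prolongation is $(I_j,TI_j\cap\Delta_j)$.
After $n$ further prolongations we have a submanifold $I_j[n]$ of $M(j+n)$,
carrying the bundle
$$
TI_j[n]\cap\Delta_{j+n}
$$
of rank $m-1$. These submanifolds form the \emph{baby monster tower} over $I_j=I_j[0]$.
Its fibers are hyperplanes in the fibers of the monster tower,
so that $I_j[n]$ has codimension $n+1$.
The inverse image of $I_j[n]$ at a higher level is a submanifold of the same codimension,
also written $I_j[n]$, and $I_j[-1]$ denotes the whole monster space.
With these conventions,
\begin{equation} \label{nested}
I_j[-1]\supset I_j[0]\supset I_j[1]\supset\cdots.
\end{equation}

%%%%%%%%%%%%
\section{Code words} \label{words}

A \emph{code word} of length $k\geq1$ is a string $W=V_{A_1}V_{A_2}\cdots V_{A_k}$,
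whose subscripts are sets of integers obeying these rules:
\begin{enumerate}
\item $A_1=\emptyset$;
\item $A_i\subset A_{i-1}\cup\{i\}$ for $i\geq2$;
\item $|A_i|<m$ for all $i$.
\end{enumerate}
The symbol $V_\emptyset$ is also written $R$.

Let $n_j\geq0$ be the number of sets $A_i$ that contain $j$; thus $n_1=0$.
By the second rule, $j$ can enter only at position $j$, and cannot return once it has left.
Hence
\begin{equation} \label{interval}
j\in A_i \iff j\leq i<j+n_j.
\end{equation}
It follows that $\sum_i|A_i|=\sum_j n_j$. It also follows that,
for a second code word $W'$ of length $k$,
\begin{equation} \label{order}
n_j\leq n'_j \text{ for all } j \iff A_i\subset A'_i \text{ for all } i.
\end{equation}

%%%%%%%%%%%%
\section{Intersection loci} \label{loci}

\begin{definition}
The \emph{intersection locus} of a code word $W$ of length $k$ is
\begin{equation} \label{locus}
I_W=\bigcap_{j=2}^k I_j[n_j-1]\subset M(k).
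\end{equation}
\end{definition}

At a common point of several submanifolds, the codimension of the intersection of their
tangent spaces is at most the sum of their codimensions.
The submanifolds meet \emph{transversely} if equality holds at every common point.
Their intersection is then a submanifold whose codimension is this sum.

\begin{theorem}[\cite{CCKS}] \label{main}
Let $W$ and $W'$ be code words of length $k$.
\begin{enumerate}
\item[(a)] The locus $I_W$ is nonempty.
\item[(b)] We have $I_W\supset I_{W'}$ if and only if $n_j\leq n'_j$ for every $j$.
\item[(c)] The submanifolds in (\ref{locus}) meet transversely, and
$$
\codim I_W=|A_1|+\cdots+|A_k|=n_1+\cdots+n_k.
$$
\end{enumerate}
\end{theorem}

\begin{example} \label{sample}
Take $m=3$ and $W=RV_2V_{23}V_2$, so that $n_2=3$, $n_3=1$, and $n_4=0$.
Then $I_W=I_2[2]\cap I_3$ has codimension $4$ in $M(4)$.
It contains the locus of $RV_2V_{23}V_{24}$, but not the locus of $RV_2V_2V_{24}$.
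\end{example}

%%%%%%%%%%%%
\section{Critical hyperplanes} \label{critical}

For a point $P$ of $M(k)$, with $k\geq1$, let
$$
A(P)=\{\,j : 2\leq j\leq k \text{ and } P\in I_j[k-j]\,\}.
$$
By Section \ref{baby}, each $j\in A(P)$ gives a hyperplane in $\Delta_k(P)$,
and the vertical bundle gives one more:
$$
H_j(P)=T_PI_j[k-j]\cap\Delta_k(P), \qquad H_{k+1}(P)=\cV_k(P).
$$
These are the \emph{critical hyperplanes} at $P$. They are indexed by $A(P)\cup\{k+1\}$.

Suppose that $k\geq2$, and that $P$ is the line $\ell\subset\Delta_{k-1}(p)$.
If $j\in A(p)\cup\{k\}$, then by construction the fiber of the projective bundle
$I_j[k-j]\to I_j[k-j-1]$ over $p$ is $\PP H_j(p)$.
For any other $j$, the point $p$ is not in the base of this bundle. Thus
\begin{equation} \label{step}
A(P)=\{\,j\in A(p)\cup\{k\} : \ell\subset H_j(p)\,\}.
\end{equation}

We call a family of hyperplanes \emph{independent} if their defining linear forms are
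linearly independent. Equivalently, the codimension of their intersection
equals the number of members of the family.

\begin{lemma} \label{independent}
At each point $P$ of $M(k)$, the critical hyperplanes are independent.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ there is only one hyperplane.
For $k\geq2$, let $F=\PP\Delta_{k-1}(p)$ be the fiber through $P$, so that
$H_{k+1}(P)=T_PF$.
The vertical vectors tangent to the bundle $I_j[k-j]$ are those tangent to its fiber.
Hence for $j\in A(P)$ we have
$$
H_j(P)\cap T_PF=T_P\,\PP H_j(p).
$$
By induction, these $\PP H_j(p)$ are independent hyperplanes of the projective space $F$,
and they all pass through $P$. So their tangent spaces $\Hom(\ell,H_j(p)/\ell)$ are
independent hyperplanes of $T_PF=\Hom(\ell,\Delta_{k-1}(p)/\ell)$.
The intersection of all $|A(P)|+1$ critical hyperplanes at $P$ therefore has codimension
$|A(P)|$ in $T_PF$, and codimension $|A(P)|+1$ in $\Delta_k(P)$.
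\end{proof}

\begin{example}
Let $m=3$, and suppose that $P\in M(3)$ has $A(P)=\{2,3\}$.
By the lemma, $H_2(P)$, $H_3(P)$, and $H_4(P)$ cut out a triangle
in the projective plane over $P$.
Its three vertices, its three sides (without the vertices), and its complement
account for the seven symbols that can follow $V_{23}$.
\end{example}

%%%%%%%%%%%%
\section{Proof of the main theorem} \label{mainproof}

For $P\in M(k)$, let $P_i$ denote its image in $M(i)$.
By (\ref{nested}), $P$ lies in $I_j[n_j-1]$ exactly when $j\in A(P_i)$ for all $i$ with
$j\leq i<j+n_j$. By (\ref{interval}), then,
\begin{equation} \label{member}
P\in I_W \iff A_i\subset A(P_i) \text{ for all } i.
\end{equation}

To prove (a), we construct a point with $A(P_i)=A_i$ for all $i$.
Choose $P_1$ arbitrarily, and suppose that $P_{i-1}$ has been found.
Its critical hyperplanes are indexed by $A_{i-1}\cup\{i\}$, a set containing $A_i$.
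By Lemma \ref{independent}, their defining forms are part of a basis for the dual
of $\Delta_{i-1}(P_{i-1})$.
Take the vector on which the forms indexed by $A_i$ vanish
and all other members of the basis equal $1$.
It is nonzero because $|A_i|<m$. Let $P_i$ be the line it spans.
Then $A(P_i)=A_i$ by (\ref{step}), and the final point $P_k$ lies in $I_W$ by (\ref{member}).

For (b), suppose that $I_W\supset I_{W'}$. Applying (\ref{member}) to the point just
constructed for $W'$, we get $A_i\subset A'_i$ for all $i$.
Conversely, these inclusions imply $I_W\supset I_{W'}$, again by (\ref{member}).
Now use (\ref{order}).

For (c), fix $P\in I_W$ and put
$$
T=\bigcap_{j=2}^k T_PI_j[n_j-1]\subset T_PM(k).
$$
The codimensions of these tangent spaces add up to $\sum n_j=\sum|A_i|$,
so it suffices to show that $\codim T\geq\sum|A_i|$.
This is trivial for $k=1$, and we proceed by induction.
Let $\overline W$ be $W$ with its last symbol deleted.
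The projection $\pi$ carries each factor of $I_W$ with $j<k$ into the corresponding
factor of $I_{\overline W}$. Hence $d\pi$ maps $T$ into the analogous space $\overline T$
formed for $\overline W$ at $P_{k-1}$.
A vector in the kernel of this map is vertical, and so lies in $\Delta_k(P)$.
It is also tangent to $I_j[n_j-1]=I_j[k-j]$ for each $j\in A_k$.
Thus the kernel is contained in
$$
H_{k+1}(P)\cap\bigcap_{j\in A_k}H_j(P),
$$
which has dimension $m-1-|A_k|$ by Lemma \ref{independent}. Therefore
$$
\dim T\leq\dim\overline T+m-1-|A_k|.
$$
Since $\dim M(k)=\dim M(k-1)+m-1$, this says that
$\codim T\geq\codim\overline T+|A_k|$, and the induction is complete. \qed

%%%%%%%%%%%%
\section{Describing the strata} \label{strata}

Every point $P$ of $M(k)$ has a code word of its own, namely
$$
V_{A(P_1)}V_{A(P_2)}\cdots V_{A(P_k)}.
$$
The first rule holds by definition and the second by (\ref{step}).
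The third holds because an $m$-dimensional space has no more than $m$ independent
hyperplanes, so that $|A(P_i)|+1\leq m$.
In \cite{CCKS} the stratum of $W$ is defined by deleting from $I_W$ all smaller
intersection loci. By (\ref{member}) and Theorem \ref{main}(b), what remains is the set
of points whose own word is $W$.
So the strata partition $M(k)$, and the construction in Section \ref{mainproof}
puts a point in each of them.

The lemma also shows the shape of the loci.
For $k\geq2$, the hyperplanes $H_j$ with $j\in A_k$ are defined all along $I_{\overline W}$,
and they intersect in a subbundle of $\Delta_{k-1}$ of rank $m-|A_k|$.
By (\ref{step}) and (\ref{member}), its projectivization is $I_W$.
Thus $I_W$ is a tower of projective bundles over $M$, with fiber $\PP^{m-1-|A_i|}$
at level $i$. In Example \ref{sample} the successive fibers are $\PP^2$, $\PP^1$,
a point, and $\PP^1$.

Finally, we never used the characteristic of the field, nor the fact that the tower
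starts from the full tangent bundle. Theorem \ref{main} therefore holds in every
characteristic, and for the tower obtained by prolonging any pair $(X,\cB)$
with $\cB$ of rank $m$.

\begin{thebibliography}{9}

\bibitem{CCKS}
A.~Castro, S.~J. Colley, G.~Kennedy, and C.~Shanbrom,
\emph{A coarse stratification of the monster tower},
Michigan Math. J. \textbf{66} (2017), no.~4, 855--866; arXiv:1606.07931.

\bibitem{CHS}
A.~Castro, W.~Howard, and C.~Shanbrom,
\emph{Complete spelling rules for the Monster tower over three-space},
arXiv:1512.00107.

\bibitem{CM}
A.~L. Castro and R.~Montgomery,
\emph{Curve singularities and Monster/Semple towers},
arXiv:0912.3020.

\bibitem{LJ}
M.~Lejeune-Jalabert,
\emph{Chains of points in the Semple tower},
Amer. J. Math. \textbf{128} (2006), 1283--1311.

\bibitem{MZ}
R.~Montgomery and M.~Zhitomirskii,
\emph{Geometric approach to Goursat flags},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 459--493.

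\bibitem{Semple}
J.~G. Semple,
\emph{Some investigations in the geometry of curve and surface elements},
Proc. London Math. Soc. (3) \textbf{4} (1954), 24--49.

\end{thebibliography}

\end{document}
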